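\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\spl}{{\mathfrak{sl}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
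\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Simple Lie-Yamaguti algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lie-Yamaguti algebras encode the torsion and curvature of the canonical connections on reductive homogeneous spaces. Those which are irreducible under their inner derivations have been classified. This paper deals with the simple ones, in finite dimension over an algebraically closed field of characteristic zero.

The simple Lie-Yamaguti algebras on which the inner derivations act completely reducibly are determined in terms of Lie algebras. Three multiplicity conditions decide which pairs of Lie algebras occur, and each such pair carries an explicit open family of them. The algebras with simple enveloping Lie algebra are determined too. It is also shown that no list of the classical kind can exist. Every Lie algebra is the inner derivation algebra of a simple Lie-Yamaguti algebra, and in odd dimension $n$ the number of parameters has order $n^4$. Finally, a Lie-Yamaguti algebra embeds in a simple one if and only if it embeds in one coming from an algebraic Lie algebra, and this fails for an example of dimension four.
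\end{abstract}

\maketitle

\section{Introduction}

A homogeneous space $G/H$ is \emph{reductive} when the Lie algebra of $G$ splits as $\g=\h\oplus\m$, where $\h$ is the Lie algebra of $H$ and $\m$ is stable under $H$. Let $\pi$ be the projection onto $\h$ with kernel $\m$. Nomizu \cite{Nom} showed that the two products on $\m$
\begin{equation}\label{eq:products}
x\cdot y=[x,y]-\pi([x,y]),\qquad [x,y,z]=[\pi([x,y]),z]
\end{equation}
are, up to sign, the torsion and the curvature of the canonical connection of $G/H$. He also showed that every connection with parallel torsion and curvature is locally of this form. The identities satisfied by these products were isolated by Yamaguti \cite{Yam}. The name now in use comes from \cite{KW}.

\begin{definition}
A \emph{Lie-Yamaguti algebra}, or \emph{LY-algebra}, is a vector space $\m$ with a bilinear product $x\cdot y$ and a trilinear product $[x,y,z]=D(x,y)z$ such that:
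\begin{enumerate}
\item[(i)] $x\cdot x=0$ and $D(x,x)=0$;
\item[(ii)] the cyclic sums over $x,y,z$ of $[x,y,z]+(x\cdot y)\cdot z$ and of $D(x\cdot y,z)$ vanish;
\item[(iii)] each $D(x,y)$ is a derivation of both products.
\end{enumerate}
\end{definition}

The operators $D(x,y)$ span the \emph{inner derivation algebra} $D(\m,\m)$, which is the holonomy algebra of the connection. The space $\g(\m)=D(\m,\m)\oplus\m$ is a Lie algebra, the \emph{standard enveloping Lie algebra} of $\m$. In it, $D(\m,\m)$ is a subalgebra acting naturally on $\m$, and $[x,y]=D(x,y)+x\cdot y$ for $x,y\in\m$. Thus every LY-algebra is given by \eqref{eq:products}.

\begin{definition}
An \emph{ideal} of $\m$ is a subspace $\n$ with $\n\cdot\m\subseteq\n$ and $[\n,\m,\m]\subseteq\n$. The LY-algebra $\m$ is \emph{simple} if its only ideals are $0$ and $\m$ and its two products are not both zero. It is \emph{irreducible}, or \emph{completely reducible}, if it is so as a module for $D(\m,\m)$.
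\end{definition}

By (ii), ideals are submodules for $D(\m,\m)$. Hence irreducible LY-algebras with a nonzero product are simple. The completely reducible LY-algebras include the complexifications of all those attached to Riemannian homogeneous spaces.

A simple LY-algebra with zero ternary product is a simple Lie algebra. One with zero binary product is a simple Lie triple system, and these were classified by Lister \cite{Lis}. The irreducible LY-algebras correspond to Wolf's isotropy irreducible spaces \cite{Wolf}. Benito, Elduque and Mart\'in-Herce classified them in \cite{BEM1,BEM2}, as a first step towards a general theory. Their work rests on the following result.

\begin{theorem}[{\cite[Theorems 2.1 and 2.4]{BEM1}}]\label{th:BEM}
Let $\m$ be an irre\-du\-ci\-ble LY-algebra with $\h=D(\m,\m)\neq0$. Then $\h$ is semisimple. Moreover, either $\g(\m)$ is simple, or $\h$ is simple, $\m$ is its adjoint module and $\g(\m)\cong\h\otimes A$ for a two-dimensional commutative algebra $A$. \qed
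\end{theorem}

Beyond the irreducible case, the work I know of concerns simple or semisimple enveloping algebras. Sagle and Winter \cite{Sag,SW} studied the binary product in that setting. The LY-algebras inside $G_2$ are described in \cite{BDE}, a family inside the orthogonal Lie algebras in \cite{BBM}, and representations in \cite{Tak}. Radicals of LY-algebras were considered in \cite{Kik}. I know of no earlier description of the simple LY-algebras in general, or of the Lie algebras which occur as $\g(\m)$ or as $D(\m,\m)$ for them.

The aim of this paper is to give such a description when $\m$ is completely reducible, and to measure how large the general problem is. The method is to fix the pair $(\g,\h)$ and let $\m$ vary. This freedom is familiar from the geometry of homogeneous structures \cite{TV,Sto}. It turns out to produce simple LY-algebras inside Lie algebras which are far from simple.

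Suppose that $0\ne\h\ne\g$ and that $\g$ is a completely reducible $\h$-module. We prove in Theorem \ref{th:main} that $(\g,\h)$ is the pair $\bigl(\g(\m),D(\m,\m)\bigr)$ of a simple LY-algebra if and only if:
\begin{equation}\label{eq:abc}
\begin{array}{rl}
\text{(a)}&\Hom_\h\bigl(J/(J\cap\h),\,\h/(J\cap\h)\bigr)\neq0\text{ for each ideal $J\ne0,\g$ of $\g$;}\\[3pt]
\text{(b)}&\dim\Hom_\g(W,\g)\le\dim\Hom_\h(W,\h)\text{ for each simple $\g$-module $W$;}\\[3pt]
\text{(c)}&\dim Z(\h)\le\dim[\g,\g]^\h.
\end{array}
\end{equation}
Here $Z(\h)$ is the center of $\h$, and $[\g,\g]^\h$ is the centralizer of $\h$ in $[\g,\g]$. The theorem also gives all the simple LY-algebras belonging to such a pair, and the isomorphisms among them.

This classification is relative to the theory of Lie algebras. It is not a list like those in \cite{BEM1,BEM2}, and the remaining results show that no such list is possible. Even when $\g(\m)$ and $D(\m,\m)$ are both simple, the isomorphism problem contains that of pairs of matrices (Theorem \ref{th:simpleenv}). In odd dimension $n$, the simple LY-algebras with \emph{solvable} enveloping algebra depend on a number of parameters of order $n^4$ (Theorem \ref{th:solvable}). Every Lie algebra occurs as $D(\m,\m)$ for a simple $\m$, and the subalgebras of simple LY-algebras are exactly the subalgebras of those coming from algebraic Lie algebras (Theorem \ref{th:general}).

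Section 2 translates simplicity into a property of the projection $\pi$. Section 3 contains the classification in the completely reducible case. Sections 4 and 5 treat simple and solvable enveloping algebras, and Section 6 the general case. A lemma on algebraic groups is proved in the Appendix, and the Epilogue collects the results.

\emph{All algebras and modules are finite dimensional over an algebraically closed field $k$ of characteristic zero}, with the exception of the coordinate rings in the Appendix. The ideal of a Lie algebra generated by a subset $S$ is denoted by $\langle S\rangle$. Besides the theorems of Ado and Jacobson--Morozov, we use the following standard facts (see \cite[Chapter I]{Bou} and \cite[\S7]{Bor}).
\begin{itemize}
\item[(F1)] For a Lie algebra $\fb$, the elements of $[\fb,\rad\fb]$ act nilpotently on every module. The radical is stable under derivations, and it maps onto the radical of every quotient.
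\item[(F2)] A tensor product of simple modules is completely reducible. A Lie algebra with a faithful completely reducible module is reductive, and its center acts on that module by semisimple operators.
\item[(F3)] Let $\fb\subseteq\gl(V)$ have algebraic hull $\hat\fb$. Then $[\hat\fb,\hat\fb]=[\fb,\fb]$, this subalgebra is algebraic, and $\hat\fb$ preserves every subspace of $\gl(V)$ stable under $\ad\fb$. A subalgebra generated by algebraic subalgebras is algebraic.
\end{itemize}

\section{Simple projections}

Given a subalgebra $\h$ of a Lie algebra $\g$, let
\[
\cP(\g,\h)=\{\pi\in\Hom_\h(\g,\h):\pi|_\h=\mathrm{id}\}.
\]
If this set is not empty, it is an affine space over $\Hom_\h(\g/\h,\h)$. Its elements will be called \emph{projections}. For each of them, $\m_\pi=\ker\pi$ is an LY-algebra under \eqref{eq:products}.

An ideal $J$ of $\g$ is \emph{$\pi$-invariant} if $\pi(J)\subseteq J$, that is, if $J=(J\cap\h)\oplus(J\cap\m_\pi)$. We call $\pi$ \emph{simple} if $\h\neq\g$, $\dim\g>1$, and the only $\pi$-invariant ideals are $0$ and $\g$.

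\begin{proposition}\label{pr:dictionary}
If $\pi\in\cP(\g,\h)$ is simple, then $\m_\pi$ is a simple LY-algebra with standard enveloping Lie algebra $\g$ and inner derivation algebra $\h$. Every simple LY-algebra is obtained in this way.

Two simple projections $\pi\in\cP(\g,\h)$ and $\pi'\in\cP(\g',\h')$ give isomorphic LY-algebras if and only if $\varphi\pi=\pi'\varphi$ for some isomorphism $\varphi:\g\to\g'$.
\end{proposition}

\begin{proof}
Let $\pi$ be simple and put $\m=\m_\pi$. Both $\m\oplus\pi([\m,\m])$ and $\{a\in\h:[a,\m]=0\}$ are $\pi$-invariant ideals. The first is then $\g$ and the second is $0$. This identifies $\h$ with $D(\m,\m)$ and $\g$ with $\g(\m)$. If $\n$ is an ideal of $\m$, then $D(\n,\m)\oplus\n$ is a $\pi$-invariant ideal of $\g$, so $\n$ is $0$ or $\m$. If both products were zero, $\g=\m$ would be abelian of dimension greater than one, and $\pi$ would not be simple.

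Conversely, let $\m$ be simple, and let $\pi$ be the projection of $\g(\m)$ onto $D(\m,\m)$. If $J$ is a $\pi$-invariant ideal, then $J\cap\m$ is an ideal of $\m$. If $J\cap\m=\m$, then $J=\g(\m)$. If $J\cap\m=0$, then $J$ lies in $D(\m,\m)$ and annihilates $\m$, so $J=0$.

The last assertion holds because an isomorphism of LY-algebras extends to their standard enveloping Lie algebras.
\end{proof}

\begin{lemma}\label{le:necessary}
Let $\pi\in\cP(\g,\h)$ be simple, with $\h\ne0$. Then $\ker\pi$ contains no nonzero ideal of $\g$, $\langle\h\rangle=\g$, and $\pi([\g,\g])=\h$.
\end{lemma}

\begin{proof}
An ideal which lies in $\ker\pi$, or which contains $\h$, is $\pi$-invariant. Also, $\h=\pi([\m_\pi,\m_\pi])$ by Proposition \ref{pr:dictionary}.
\end{proof}

\section{Completely reducible case}

If $\m$ is completely reducible, then (F2) shows that $\g(\m)$ is a completely reducible module for $D(\m,\m)$. Accordingly, throughout this section $\h$ is a subalgebra of $\g$ such that
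\begin{equation}\label{eq:cr}
0\neq\h\neq\g\quad\text{and $\g$ is a completely reducible $\h$-module.}
\end{equation}
Then $\h$ is reductive and $\cP=\cP(\g,\h)$ is not empty.

The ideals of $\g$ may vary in continuous families. We first reduce the simplicity of a projection to finitely many tests. For a nonzero ideal $I$ of $\h$, put $K_I=\langle[I,\g]\rangle$, and let $\cK$ be the set of all these ideals of $\g$. The subspace $[I,\g]$ is the sum of those isotypic components of the $\h$-module $\g$ on which $I$ acts nontrivially. Hence \emph{$\cK$ is finite}.

\begin{lemma}\label{le:test}
A projection $\pi\in\cP$ is simple if and only if the following two conditions hold.
\begin{itemize}
\item[(S1)] For each simple $\g$-module $W$, the linear map
\[
\Hom_\g(W,\g)\to\Hom_\h(W,\h),\qquad f\mapsto\pi f,
\]
is injective.
\item[(S2)] Each $K\in\cK$ is nonzero, and satisfies either $[\pi(K),\g]\not\subseteq K$ or $K+\pi(K)=\g$.
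\end{itemize}
These conditions define an open subset of $\cP$.
\end{lemma}

\begin{proof}
Condition (S1) says that $\ker\pi$ contains no minimal ideal of $\g$. It is therefore necessary, by Lemma \ref{le:necessary}. If $K_I=0$, then $I$ is a proper nonzero $\pi$-invariant ideal of $\g$. If $K\in\cK$ is nonzero and $[\pi(K),\g]\subseteq K$, then $K+\pi(K)$ is a nonzero $\pi$-invariant ideal. So (S2) is necessary too.

Assume (S1) and (S2), and let $J\ne0$ be a $\pi$-invariant ideal. Then $I=J\cap\h=\pi(J)$ is nonzero by (S1). The ideal $K=K_I$ lies in $J$, so $\pi(K)\subseteq I$ and $[\pi(K),\g]\subseteq[I,\g]\subseteq K$. By (S2), $J\supseteq K+\pi(K)=\g$.

Only the finitely many simple modules which occur in $\g$ matter in (S1). Thus (S1) and (S2) consist of finitely many open conditions.
\end{proof}

The next lemma explains condition (a) in \eqref{eq:abc}.

\begin{lemma}\label{le:always}
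An ideal $J$ of $\g$ is $\pi$-invariant for all $\pi\in\cP$ if and only if $\Hom_\h\bigl(J/(J\cap\h),\h/(J\cap\h)\bigr)=0$.
\end{lemma}

\begin{proof}
Each $\pi$ induces a homomorphism $\bar\pi:J/(J\cap\h)\to\h/(J\cap\h)$, which is zero exactly when $J$ is $\pi$-invariant. Now $J/(J\cap\h)$ is a submodule of $\g/\h$. By complete reducibility, every homomorphism from it to $\h/(J\cap\h)$ is induced by an element of $\Hom_\h(\g/\h,\h)$. Hence $\pi\mapsto\bar\pi$ is surjective, and the lemma follows.
\end{proof}

The restriction of a projection to a submodule $E$ is not arbitrary, since it is the identity on $E\cap\h$. This constraint is harmless for our purposes. Let $\Gamma$ be the group of automorphisms of $\h$ as an $\h$-module.

\begin{lemma}\label{le:generic}
Let $E$ be an $\h$-submodule of $\g$, and let $\Omega$ be a nonempty open subset of $\Hom_\h(E,\h)$ stable under composition with $\Gamma$. Then $\pi|_E\in\Omega$ for all $\pi$ in a dense open subset of $\cP$.
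\end{lemma}

\begin{proof}
It is enough to find one such $\pi$. The maps in $\Hom_\h(E,\h)$ which are injective on $E\cap\h$ form an open set. This set is nonempty, since it contains the restrictions of projections. So it contains some $\varphi\in\Omega$.

By complete reducibility, the embedding $\varphi:E\cap\h\to\h$ extends to some $\gamma\in\Gamma$. Then $\gamma^{-1}\varphi$ agrees with the identity of $\h$ on $E\cap\h$. Together they define a homomorphism $E+\h\to\h$, and any extension of it to $\g$ is a projection with $\pi|_E=\gamma^{-1}\varphi\in\Omega$.
\end{proof}

We can now prove the classification theorem.

\begin{theorem}\label{th:main}
Let $\m$ be a simple and completely reducible LY-algebra. Then either:
\begin{itemize}
\item[(i)] $\m$ is a simple Lie algebra with zero ternary product; or
\item[(ii)] $\m\cong\m_\pi$, where $(\g,\h)$ satisfies \eqref{eq:cr} and conditions \textup{(a), (b), (c)} in \eqref{eq:abc}, and $\pi\in\cP(\g,\h)$ satisfies \textup{(S1)} and \textup{(S2)}.
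\end{itemize}
Conversely, for every pair $(\g,\h)$ as in \textup{(ii)}, the projections satisfying \textup{(S1)} and \textup{(S2)} form a dense open subset of $\cP(\g,\h)$. Each of them gives a simple, completely reducible LY-algebra with $\g(\m_\pi)=\g$ and $D(\m_\pi,\m_\pi)=\h$.

The pair $(\g,\h)$ is determined by $\m$ up to isomorphism. Two of these projections give isomorphic LY-algebras if and only if they are conjugate under an automorphism of $\g$ preserving $\h$.
\end{theorem}

\begin{proof}
If $D(\m,\m)=0$ we are in case (i). Otherwise, by Proposition \ref{pr:dictionary} and Lemma \ref{le:test}, $\m\cong\m_\pi$ for a pair as in \eqref{eq:cr} and a projection satisfying (S1) and (S2). Condition (a) follows from Lemma \ref{le:always}, and (b) from (S1). By Lemma \ref{le:necessary}, $\pi$ maps $[\g,\g]$ onto $\h$. It therefore maps $[\g,\g]^\h$ onto $\h^\h=Z(\h)$, which gives (c).

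Assume now that $(\g,\h)$ satisfies \eqref{eq:cr}, (a), (b) and (c). As $\cP$ is irreducible, it suffices to show that each of the finitely many conditions in Lemma \ref{le:test} holds on a dense open subset of $\cP$.

Let $W$ be a simple submodule of $\g$ and put $N=\Hom_\g(W,\g)$. The sum $E$ of all the ideals isomorphic to $W$ is $W\otimes N$, so
\[
\Hom_\h(E,\h)=\Hom_k\bigl(N,\Hom_\h(W,\h)\bigr).
\]
The injective maps on the right form an open set stable under $\Gamma$, and it is nonempty by (b). Lemma \ref{le:generic} gives (S1) for generic $\pi$.

Next take $E=[\g,\g]$. It contains $[\h,\h]$, and by (c) it contains at least $\dim Z(\h)$ copies of the trivial module. So there are surjective homomorphisms $E\to\h$. They form an open set stable under $\Gamma$, and Lemma \ref{le:generic} gives
\begin{equation}\label{eq:onto}
\pi([\g,\g])=\h\quad\text{for generic $\pi$.}
\end{equation}

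Finally, let $K=K_I\in\cK$. If $K=0$, then $I$ is an ideal of $\g$ contained in $\h$, which contradicts (a). The condition $[\pi(K),\g]\subseteq K$ is closed in $\cP$. If it fails for some $\pi$, then (S2) holds for $K$ and generic $\pi$.

Suppose instead that it holds for all $\pi$, and put $I'=\sum_{\pi\in\cP}\pi(K)$. Then $[I',\g]\subseteq K$, so $J=K+I'$ is a nonzero ideal of $\g$. It is invariant under every projection, because $\pi(J)\subseteq\pi(K)+I'=I'$. By (a) and Lemma \ref{le:always}, $J=\g$. Hence $[\g,\g]=[K+I',\g]\subseteq K$ and $\g=K+\h$. By \eqref{eq:onto}, $K+\pi(K)=K+\h=\g$ for generic $\pi$. So (S2) holds for $K$ in this case as well.

The remaining assertions follow from Proposition \ref{pr:dictionary}.
\end{proof}

The conditions become combinatorial when $\h$ is semisimple, as it is for irreducible LY-algebras. Write $\h=\h_1\oplus\dots\oplus\h_r$ as a sum of simple ideals. Consider the directed graph on $\{1,\dots,r\}$ with an arrow $i\to j$ whenever the $\h$-module $\h_j$ occurs in the ideal $\langle\h_i\rangle$ of $\g$.

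\begin{corollary}\label{co:semisimple}
Let $\h\neq0$ be a proper semisimple subalgebra of $\g$. Then $(\g,\h)$ is the pair of a simple LY-algebra if and only if $\langle\h\rangle=\g$, the graph above is strongly connected, and \textup{(b)} holds. In that case $\g$ is perfect and has trivial center.
\end{corollary}

\begin{proof}
Condition (c) is empty. Assume (a). Then $\langle\h\rangle=\g$. Let $S$ be a nonempty set of vertices which no arrow leaves, and put $J=\sum_{i\in S}\langle\h_i\rangle$. No $\h_j$ with $j\notin S$ occurs in $J$, while $\h/(J\cap\h)$ is the sum of these $\h_j$. So (a) forces $J=\g$, and $S$ contains all the vertices.

Conversely, assume the three conditions, and let $J\ne0$ be an ideal for which the space in (a) is zero. Condition (b), applied to a minimal ideal inside $J$, gives $\Hom_\h(J,\h)\ne0$. Hence $J\cap\h\ne0$, and $S=\{i:\h_i\subseteq J\}$ is nonempty. If $i\in S$ and $j\notin S$, then $\h_j$ occurs neither in $J\cap\h$ nor in $J/(J\cap\h)$. So no arrow leaves $S$, and $J\supseteq\langle\h\rangle=\g$.

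The last assertion follows from $\langle\h\rangle=\g$ and from (b) for the trivial module.
\end{proof}

The next corollary extends to all these algebras the dichotomy in Theorem \ref{th:BEM}.

\begin{corollary}
Under \eqref{eq:cr}, all the projections are simple if and only if $\g$ is simple. In particular, let $\m$ be a simple and completely reducible LY-algebra which has no constituent in common with the adjoint module of $D(\m,\m)$. Then $\g(\m)$ is simple.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{le:always} shows that every ideal of $\g$ is invariant under some projection. This gives the first assertion. In the second, either $D(\m,\m)=0$, or \eqref{eq:cr} holds and there is only one projection.
\end{proof}

\begin{example}
Let $L$ be a simple Lie algebra, $A$ a unital commutative associative algebra with $\dim A>1$, and $t$ a linear form on $A$ with $t(1)=1$. Take $\g=L\otimes A$, $\h=L\otimes1$ and $\pi=\mathrm{id}\otimes t$. The ideals of $\g$ are the subspaces $L\otimes I$, with $I$ an ideal of $A$. A proper one is $\pi$-invariant exactly when $I\subseteq\ker t$. So $L\otimes\ker t$ is simple with enveloping algebra $\g$ if and only if $(A,t)$ is a Frobenius algebra. Condition (b) says here that $A$ is Gorenstein. The case $\dim A=2$ is the adjoint type of \cite{BEM1}.
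\end{example}

\section{Simple enveloping case}

When $\g$ is simple and $\h\ne\g$, every projection is simple. It remains to decide which subalgebras admit one. We do not assume complete reducibility here. The first half of the next proof is a variant of an argument of Jacobson \cite[Chapter III, \S11]{Jac}, and the lemma may be known to specialists.

\begin{lemma}\label{le:complement}
Let $\h$ be a subalgebra of a simple Lie algebra $\g$. Then $\cP(\g,\h)$ is nonempty if and only if $\h$ is a reductive Lie algebra whose center contains no nonzero nilpotent element of $\g$.
\end{lemma}

\begin{proof}
Let $\pi$ be a projection, and suppose that $0\ne x\in\rad\h$ is nilpotent in $\g$. By the Jacobson--Morozov theorem, $[[x,y],x]=2x$ for some $y\in\g$. Applying $\pi$ gives $[[x,\pi(y)],x]=2x$. This contradicts (F1), since $[x,\pi(y)]\in[\rad\h,\h]$. So $\rad\h$ contains no nonzero nilpotent element. By (F1) again, $[\h,\rad\h]=0$.

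Conversely, let $\h=\s\oplus\z$, with $\s$ semisimple and $\z$ the center. The Killing form $\kappa$ of $\g$ is nondegenerate on $\s$. The orthogonal projection onto $\s$ is a homomorphism of $\h$-modules which annihilates $\z$.

Let $\ft$ be the algebraic hull of the set of semisimple parts $z_s$ of the elements $z\in\z$. It is the Lie algebra of a torus and it centralizes $\h$. The form $\kappa$ is nondegenerate on $\ft$, and $\kappa(z,t)=\kappa(z_s,t)$ for $z\in\z$ and $t\in\ft$. By hypothesis the linear map $z\mapsto z_s$ is injective. So some subspace $\ft'\subseteq\ft$ is in duality with $\z$ under $\kappa$. As $(\ft')^\perp\supseteq[\h,\g]\supseteq\s$, the projection onto $\z$ along $(\ft')^\perp$ is a homomorphism of $\h$-modules which annihilates $\s$. The sum of the two projections lies in $\cP(\g,\h)$.
\end{proof}

In the generic type of \cite{BEM2}, both $\g$ and $\h$ are simple and the projection is unique. We now see what happens when irreducibility is dropped.

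Let $\h=\spl_3(k)$, and let $U$ be its adjoint module, with the trace form. The adjoint module occurs exactly twice in $\End(U)$. The two copies are the images of $\ad$ and of the map $d$ given by
\[
d(x)y=xy+yx-\tfrac23\tr(xy)1.
\]
Let $p_1,p_2:\End(U)\to\h$ be the homomorphisms of $\h$-modules with $p_1\ad=p_2d=\mathrm{id}$ and $p_1d=p_2\ad=0$. Embed $\h$ in $\g=\spl(U\otimes k^n)$ by $x\mapsto\ad x\otimes1$. The projections are then the maps
\begin{equation}\label{eq:AB}
\pi_{A,B}(X\otimes Y)=\tr(AY)\,p_1(X)+\tr(BY)\,p_2(X),
\end{equation}
where $A$ and $B$ are $n\times n$ matrices and $\tr A=1$. Let $\m_{A,B}$ be the kernel of $\pi_{A,B}$ on $\g$.

\begin{theorem}\label{th:simpleenv}
The LY-algebras with simple standard enveloping Lie algebra are exactly the algebras $\m_\pi$, where $\g$ is simple, $\h$ is a proper subalgebra as in Lemma \ref{le:complement}, and $\pi\in\cP(\g,\h)$ is arbitrary. They are all simple.

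Among them, $\m_{A,B}\cong\m_{A',B'}$ if and only if $(A',B')$ is simultaneously conjugate to one of the pairs $(A,\pm B)$, $(A^t,\pm B^t)$.
\end{theorem}

\begin{proof}
The first part follows from Proposition \ref{pr:dictionary} and Lemma \ref{le:complement}. For the second, we must find the automorphisms of $\g$ which preserve $\h$. There are three evident kinds.

Conjugation by $1\otimes GL_n(k)$ conjugates $(A,B)$ simultaneously.

An automorphism $\alpha$ of $\h$ is an operator on $U$, and conjugation by $\alpha\otimes1$ induces $\alpha$ on $\h$. We have $\alpha\,\ad(x)\,\alpha^{-1}=\ad(\alpha x)$ and $\alpha\,d(x)\,\alpha^{-1}=\pm d(\alpha x)$. The sign is $+$ for inner $\alpha$, and $-$ for $\alpha(x)=-x^t$. So $(A,B)$ goes to $(A,\pm B)$.

The outer automorphism $\theta(X\otimes Y)=-X^t\otimes Y^t$ fixes $\h$ pointwise. Since $\ad x$ is skew-symmetric and $d(x)$ is symmetric, $\theta$ sends $(A,B)$ to $(A^t,-B^t)$.

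Any automorphism of $\g$ preserving $\h$ can be composed with ones of the last two kinds so that it becomes inner and fixes $\h$ pointwise. By Schur's Lemma it is then of the first kind. Now apply Proposition \ref{pr:dictionary}.
\end{proof}

The classification of pairs of matrices up to simultaneous conjugation is the standard wild problem. It contains the same problem for any number of matrices \cite{GP}.

\section{Solvable case}

A simple Lie algebra or Lie triple system has a semisimple enveloping algebra. This section shows how badly that fails for LY-algebras. The construction is modeled on the Sasakian circle bundles over Hermitian symmetric spaces \cite{TakT}.

Let $P$ and $Q$ be vector spaces, not both zero, and put
\[
E=E_1\oplus E_{-1},\qquad E_1=P\oplus Q^*,\qquad E_{-1}=Q\oplus P^*.
\]
Let $\omega$ be the symplectic form on $E$ given by
\[
\omega(p+q^*,q+p^*)=p^*(p)+q^*(q),
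\]
with $E_1$ and $E_{-1}$ isotropic. Let $x$ be the operator equal to $\pm1$ on $E_{\pm1}$.

Take any four-linear form $R(p,p';q,q')$ on $P\times P\times Q\times Q$ which is symmetric in $p,p'$ and in $q,q'$. Define operators $R_{p,q}$ on $E$ which annihilate $P^*\oplus Q^*$ and satisfy
\[
R_{p,q}\,p'=R(p,p';q,\cdot)\in Q^*,\qquad R_{p,q}\,q'=-R(p,\cdot\,;q,q')\in P^*.
\]
These operators leave $\omega$ invariant and commute with $x$, and the product of any two of them is zero. Let $\fa$ be their span. Extend $(p,q)\mapsto R_{p,q}$ to an alternating map $(e,e')\mapsto R_{e,e'}$ on $E$. It is set to zero when an argument lies in $P^*\oplus Q^*$, and when both arguments lie in $P$ or both in $Q$.

\begin{lemma}
Put $\h=kx\oplus\fa$ and $\g=\h\oplus E\oplus kz$. Let $z$ be central, let $\h$ be abelian and act naturally on $E$, and set
\[
[e,e']=R_{e,e'}+\omega(e,e')z\qquad(e,e'\in E).
\]
Then $\g$ is a solvable Lie algebra.
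\end{lemma}

\begin{proof}
The element $x$ acts as the derivation attached to the grading. The elements of $\fa$ act as derivations because they preserve $\omega$ and map $E$ into $P^*\oplus Q^*$. The Jacobi identity for three elements of $E$ reduces to the equalities $R_{p,q}p'=R_{p',q}p$ and $R_{p,q}q'=R_{p,q'}q$, which hold by the symmetry of $R$. Finally, $[\g,\g]\subseteq\fa\oplus E\oplus kz$, the next derived algebra lies in $\fa\oplus P^*\oplus Q^*\oplus kz$, and this last subalgebra is abelian.
\end{proof}

The complement $E\oplus kz$ of $\h$ does not give a simple LY-algebra. We use instead $\m_R=E\oplus ke_0$, with $e_0=z-x$, which is also stable under $\h$.

\begin{theorem}\label{th:solvable}
The LY-algebra $\m_R$ is simple, and its standard enveloping Lie algebra is solvable. For each odd $n\ge3$, the algebras $\m_R$ of dimension $n$ include an affine space of distinct LY-algebra structures on $k^n$ of dimension at least $(n-3)^4/1024$. Hence their isomorphism classes depend on at least $(n-3)^4/1024-n^2$ parameters.
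\end{theorem}

\begin{proof}
The binary product is given by
\[
e\cdot e'=\omega(e,e')e_0,\qquad e_0\cdot e=-x(e).
\]
A nonzero ideal is stable under multiplication by $e_0$, whose eigenspaces are $ke_0$, $E_1$ and $E_{-1}$. So it contains $e_0$ or a nonzero vector of some $E_{\pm1}$. As $\omega$ is nondegenerate, it contains $e_0$ in both cases, and therefore also $E$. Thus $\m_R$ is simple. Its standard enveloping Lie algebra is a quotient of the subalgebra of $\g$ generated by $\m_R$, so it is solvable.

The structure constants are affine functions of $R$. They determine $R$, because $[p,q,p']=R_{p,q}p'$. With $r=\dim P$ and $s=\dim Q$, we have $n=2(r+s)+1$, and the forms $R$ fill a space of dimension $r(r+1)s(s+1)/4$. We may take $r,s\ge(n-3)/4$. An isomorphism class is an orbit of $GL_n(k)$, so its dimension is at most $n^2$.
\end{proof}

The order $n^4$ is the largest possible, since an LY-algebra has fewer than $n^4$ independent structure constants. By comparison, the Lie algebras of dimension $n$ depend on $(\frac2{27}+o(1))n^3$ parameters \cite{Ner}.

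\section{General case}

We now drop all hypotheses on $\h$. The basic construction enlarges $\g$ so that a given projection becomes simple.

\begin{lemma}\label{le:enlarge}
Let $\h\neq0$ be a subalgebra of $\g$ with $\langle\h\rangle=\g$, and let $\pi\in\cP(\g,\h)$. The case $\h=\g$ is allowed. Then there are a Lie algebra $\fG\supseteq\g$ and a simple projection $\Pi\in\cP(\fG,\h)$ which extends $\pi$.
\end{lemma}

\begin{proof}
Let $Z$ be the quotient of the adjoint module of $\g$ by the largest ideal contained in $\ker\pi$. Then $\pi$ induces a surjection $\bar\pi:Z\to\h$, which is nonzero on every nonzero $\g$-submodule of $Z$.

We need a faithful $\g$-module $W$ such that neither $W$ nor $W'=\Hom_k(W,Z)$ has a trivial composition factor. Let $W_0$ be a faithful module with a trivial direct summand. Since $\g\neq0$, it has infinitely many simple modules. Choose one of them, $L$, such that $L^*$ is not a composition factor of $W_0$ and $L$ is not a composition factor of $W_0^*\otimes Z$. By (F2), $W=W_0\otimes L$ has the required properties. In particular, $\g W=W$ and $\g W'=W'$.

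Make $N=W\oplus W'\oplus Z$ into a Lie algebra by setting $[w,f]=f(w)\in Z$ for $w\in W$ and $f\in W'$, with all other brackets between the summands equal to zero. Then $\g$ acts on $N$ by derivations. Put $\fG=\g\ltimes N$ and
\[
\Pi(y+w+f+z)=\pi(y)+\bar\pi(z).
\]
This is a projection onto $\h$ which extends $\pi$.

Let $J$ be a nonzero $\Pi$-invariant ideal. We claim that $J\cap Z\neq0$. If $J\not\subseteq N$, then bracketing with $W$ gives an element of $J\cap N$ outside $Z$, because $W$ is faithful. If $J\cap N$ contains an element outside $Z$, then bracketing with $W$ or $W'$ gives a nonzero element of $J\cap Z$. This proves the claim.

Hence $I=\Pi(J\cap Z)$ is a nonzero subspace of $J\cap\h$. So $J$ contains $IW\ne0$, and with it $[IW,W']=Z$. Then $J$ contains $\Pi(Z)=\h$, and therefore $\g$. Finally it contains $\g W=W$ and $\g W'=W'$. Thus $J=\fG$.
\end{proof}

Call an LY-algebra \emph{algebraic} if it is isomorphic to some $\m_\pi$, where $\pi\in\cP(\g,\h)$ and $\g$ is the Lie algebra of a linear algebraic group. No condition is imposed on $\h$. Every LY-algebra with perfect or nilpotent standard enveloping Lie algebra is algebraic.

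\begin{lemma}\label{le:algebraic}
Every simple LY-algebra is algebraic.
\end{lemma}

\begin{proof}
Let $\m$ be simple, $\h=D(\m,\m)$ and $\g=\g(\m)$. Then $\g=\h+[\g,\g]$. This follows from Lemma \ref{le:necessary} if $\h\ne0$, and from the simplicity of $\g$ otherwise.

Embed $\g$ in some $\gl(V)$, and let $\hat\h$ be the algebraic hull of $\h$. By (F3), $\hat\g=\hat\h+[\g,\g]$ is an algebraic Lie algebra. It contains $\g$, so it equals $\hat\h+\m$. Moreover, $[\hat\h,\m]\subseteq\m$ and $[\hat\h,\hat\h]\subseteq\h$.

Choose a subspace $\h'\supseteq\h$ with $\hat\h=\h'\oplus(\hat\h\cap\m)$. Then $\h'$ is a subalgebra, $\hat\g=\h'\oplus\m$ and $[\h',\m]\subseteq\m$. The products induced on $\m$ are the original ones, because $[\m,\m]\subseteq\h\oplus\m$.
\end{proof}

Every Lie algebra is a subalgebra of an algebraic one. The analogous statement for LY-algebras is false, as the following example shows.

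Let $V=k[T]/\bigl((T-1)^2(T+1)\bigr)$, and let $v_i$ be the class of $T^i$. Then $v_3=v_2+v_1-v_0$. Consider the Lie algebra $\g_0=kx\oplus ky\oplus kw\oplus V$ whose only nonzero brackets, up to skew-symmetry, are
\[
[x,w]=w,\qquad[y,v]=Tv\quad(v\in V).
\]
Put
\begin{equation}\label{eq:example}
\h_0=\spn\{x,v_0\},\qquad\m_0=\spn\{y,\,v_1,\,v_2-x,\,w\}.
\end{equation}
Then $\h_0$ is abelian and $[\h_0,\m_0]\subseteq\m_0$. The corresponding projection $\pi_0$ satisfies $\pi_0([y,v_1])=x$ and $\pi_0([y,v_2-x])=x-v_0$. Also, $\h_0$ acts faithfully on $\m_0$. So $\g_0=\g(\m_0)$ and $\h_0=D(\m_0,\m_0)$.

\begin{lemma}\label{le:example}
The LY-algebra $\m_0$ is not a subalgebra of any algebraic LY-algebra.
\end{lemma}

\begin{proof}
Let $\sigma$ be the semisimple part of $\ad y$ on $\g_0$. On $V$ it is multiplication by $1-\frac12(T-1)^2=\frac12+T-\frac12T^2$. Hence
\begin{equation}\label{eq:half}
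\pi_0(\sigma v_0)=\tfrac12(v_0-x),
\end{equation}
and this element acts on $w$ with eigenvalue $-\frac12$.

Suppose that $\m_0$ is a subalgebra of $\fM=\ker\Pi$, where $\Pi\in\cP(\fG,\fH)$ and $\fG$ is algebraic. Put $\fH_1=\Pi([\m_0,\m_0])$ and $\fG_1=\fH_1\oplus\m_0$, the brackets being taken in $\fG$. These are subalgebras of $\fG$. Restricting the action of $\fH_1$ to $\m_0$ defines a surjective homomorphism $\rho:\fG_1\to\g_0$. It is the identity on $\m_0$ and satisfies $\rho\Pi=\pi_0\rho$.

The semisimple part $y_s$ of $y$ lies in $\fG$, so $y_s=a+u$ with $a\in\fH$ and $u\in\fM$. The operator $\ad y_s$ is a polynomial in $\ad y$. So it preserves $\fG_1$ and $\ker\rho$, and it induces $\sigma$ on $\g_0$. For $b\in\fH_1$ we have $[u,b]\in\fM$, and therefore
\begin{equation}\label{eq:normalize}
[a,b]=\Pi([y_s,b])\in\fH_1,\qquad\rho([a,b])=\pi_0\bigl(\sigma\rho(b)\bigr).
\end{equation}
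Thus $\fb=ka+\fH_1$ is a Lie algebra with $\fH_1$ as an ideal, and $\rad\fH_1\subseteq\rad\fb$.

Since $\h_0$ is abelian, (F1) provides $b\in\rad\fH_1$ with $\rho(b)=v_0$. Then $[a,b]$ lies in $[\fb,\rad\fb]$, so it acts nilpotently on $\fM$. But by \eqref{eq:half} and \eqref{eq:normalize}, it acts on $w$ with eigenvalue $-\frac12$. This is a contradiction.
\end{proof}

These lemmas lead to the main result of the section.

\begin{theorem}\label{th:general}
\begin{itemize}
\item[(i)] Every Lie algebra is isomorphic to $D(\m,\m)$ for some simple LY-algebra $\m$.
\item[(ii)] An LY-algebra is a subalgebra of a simple LY-algebra if and only if it is a subalgebra of an algebraic one.
\item[(iii)] The four-dimensional LY-algebra \eqref{eq:example} is not a subalgebra of any simple LY-algebra.
\end{itemize}
\end{theorem}

\begin{proof}
For a nonzero Lie algebra $\h$, part (i) follows from Proposition \ref{pr:dictionary} and Lemma \ref{le:enlarge} with $\g=\h$. For $\h=0$, take any simple Lie algebra. One implication in (ii) is Lemma \ref{le:algebraic}. Together with Lemma \ref{le:example}, it also gives (iii).

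It remains to embed $\m_\pi$ in a simple LY-algebra when $\g$ is algebraic. Lemma \ref{le:enlarge} does not apply directly, because $\langle\h\rangle$ may be smaller than $\g$. By Proposition \ref{pr:retraction} in the Appendix, $\g$ is a Lie subalgebra of a unital associative algebra $R$, and there is a homomorphism of $\g$-modules $r:R\to\g$ which is the identity on $\g$.

Let $\g_1=\gl_2(R)$ and $\h_1=\{\diag(a,b):a\in\h,\ b\in R\}$. Define
\[
\pi_1\begin{pmatrix}c&*\\ *&b\end{pmatrix}=\diag\bigl(\pi r(c),b\bigr).
\]
The four matrix positions are $\h_1$-submodules of $\g_1$, and $\pi r$ is a homomorphism of $\h$-modules. So $\pi_1\in\cP(\g_1,\h_1)$. The homomorphism $\iota:\g\to\g_1$ given by $\iota(y)=\diag(y,0)$ satisfies $\pi_1\iota=\iota\pi$. It therefore embeds $\m_\pi$ in $\m_{\pi_1}$.

The ideal $\langle\h_1\rangle$ contains $\diag(0,1)$, and hence all the off-diagonal matrices. So it contains all the matrices $\diag(c,-c)$, and it equals $\g_1$. Now Lemma \ref{le:enlarge} embeds $\m_{\pi_1}$ in a simple LY-algebra.
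\end{proof}

\begin{remark}
Part (ii) applies to every Lie algebra, since it embeds in some $\gl(V)$. It also applies to every Lie triple system. Indeed, let $\tau$ be the involution of its standard enveloping Lie algebra, and let $\lambda$ be a faithful representation of that algebra on $V$. Then $y\mapsto\diag(\lambda(y),\lambda(\tau y))$ embeds the triple system in the odd part of $\gl(V\oplus V)$, for the involution which interchanges the two summands.
\end{remark}

\section{Appendix}

We prove here the existence of the retraction $r$ used in Theorem \ref{th:general}. It comes from an algebraic substitute for the logarithm. For reductive groups, such maps are the generalized Cayley maps of Kostant and Michor \cite{KM}, which are defined by means of a trace form. In general the trace form is degenerate, and we approximate the formal logarithm instead.

\begin{lemma}\label{le:log}
Let $G$ be a connected linear algebraic group with Lie algebra $\g$. There is a morphism $\Psi:G\to\g$ which is equivariant under conjugation and whose differential at $1$ is the identity.
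\end{lemma}

\begin{proof}
Let $G\subseteq GL_n(k)$ and $A=k[c_1,\dots,c_n,c_n^{-1}]$. Evaluate the elements of $A$ on matrices, by taking for the $c_i$ the coefficients of the characteristic polynomial. Let $\mathfrak p$ be the maximal ideal of $A$ corresponding to the polynomial $(X-1)^n$, and let $\hat A$ be the completion at $\mathfrak p$. For $a=(a_0,\dots,a_{n-1})\in A^n$, the map
\[
\Psi_a(g)=\sum_i a_i(g)(g-1)^i
\]
from $G$ to $\gl_n(k)$ is equivariant.

Let $C=T\times U$ be a Cartan subgroup of $G$, with $T$ a torus and $U$ unipotent. The union of the conjugates of $C$ is dense in $G$ \cite[11.10]{Bor}. So $\Psi_a(G)\subseteq\g$ if and only if $\Psi_a(C)\subseteq\g$. We have $a_i(tu)=a_i(t)$ for $t\in T$ and $u\in U$. Hence the entries of $\Psi_a|_C$ lie in $k[T]\otimes F$, for a finite dimensional subspace $F\subseteq k[U]$ independent of $a$. Thus $\Psi_a(G)\subseteq\g$ exactly when $a$ lies in the kernel of the $A$-linear map
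\[
\Theta:A^n\to k[T]\otimes F\otimes\bigl(\gl_n(k)/\g\bigr),\qquad a\mapsto\Psi_a|_C\bmod\g.
\]

The ring $k[T]$ is generated by the eigenvalues and their inverses, so it is a finite $A$-module. The only point of $T$ over $\mathfrak p$ is $1$. Therefore $k[T]\otimes_A\hat A$ is the completed local ring $\hat{\mathcal O}$ of $T$ at $1$.

Divide the series $\log X\in\hat A[[X-1]]$ by the generic characteristic polynomial, using Weierstrass division. The remainder has the form $\sum_{i<n}\hat a_i(X-1)^i$, with $\hat a_i\in\hat A$. Let $t$ be the canonical point of $T(\hat{\mathcal O})$, and let $u\in U$. The Cayley--Hamilton theorem gives
\[
\sum_i\hat a_i(t)(tu-1)^i=\log(tu)=\log t+\log u\in\g\otimes\hat{\mathcal O}.
\]
So $\hat a$ lies in the kernel of $\Theta\otimes_A\hat A$. By flatness, this kernel is $(\ker\Theta)\otimes_A\hat A$. Hence there is $a\in\ker\Theta$ congruent to $\hat a$ modulo $\mathfrak p^2$.

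Put $\Psi=\Psi_a$. For $y\in\g$ and $\varepsilon^2=0$, the ideal $\mathfrak p^2$ vanishes at $1+\varepsilon y$. So $\Psi(1+\varepsilon y)=\log(1+\varepsilon y)=\varepsilon y$.
\end{proof}

\begin{proposition}\label{pr:retraction}
Let $\g$ be the Lie algebra of a linear algebraic group. Then $\g$ is a Lie subalgebra of a finite dimensional unital associative algebra $R$ which admits a homomorphism of $\g$-modules $r:R\to\g$ with $r|_\g=\mathrm{id}$. Here $\g$ acts on $R$ by commutators.
\end{proposition}

\begin{proof}
Take $G$ connected and $\Psi$ as in Lemma \ref{le:log}. The coordinates of $\Psi$ are matrix coefficients of some faithful rational $G$-module $E$. Let $R$ be the linear span of $G$ in $\End(E)$. It is a unital subalgebra, and it contains $\g$. By the choice of $E$, the map $\Psi$ extends to a linear map $r:R\to\g$. This map is equivariant because $\Psi$ is. Its restriction to $\g$ is the differential of $\Psi$ at $1$.
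\end{proof}

\section{Epilogue}

Table \ref{ta:summary} places the results next to the irreducible case. In each row, the LY-algebras with a given pair $(\g,\h)$ correspond to the orbits of $\Aut(\g,\h)$ on the simple projections.

\begin{table}[htb]
\caption{Simple LY-algebras with $\h=D(\m,\m)\ne0$ and $\g=\g(\m)$}\label{ta:summary}
\small
\begin{tabular}{p{3.1cm}p{5.1cm}p{3.4cm}}
\hline
Class & Pairs $(\g,\h)$ & Simple projections\\
\hline
$\m$ irreducible & Listed in \cite{BEM1,BEM2} & Unique, except in the adjoint type\\[3pt]
$\h$ semisimple & Corollary \ref{co:semisimple} & (S1), (S2); dense open\\[3pt]
$\m$ completely reducible & Conditions (a), (b), (c) & (S1), (S2); dense open\\[3pt]
$\g$ simple & $\h$ reductive, with no nonzero nilpotent element in its center & All\\[3pt]
Arbitrary & $\h$ is any Lie algebra; $\g$ may be solvable & Proposition \ref{pr:dictionary}\\
\hline
\end{tabular}
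\end{table}

The last row is not a classification. When $\m$ is not completely reducible and $\g(\m)$ is not simple, we have only the criterion in Proposition \ref{pr:dictionary}, and no counterpart of conditions (a), (b), (c) is claimed. By Theorem \ref{th:general}(i), a list of all the simple LY-algebras would contain a list of all the Lie algebras. By Theorem \ref{th:simpleenv}, the problem stays wild when both $\g(\m)$ and $D(\m,\m)$ are simple. It is thus irreducibility, and not simplicity, which makes the lists of \cite{BEM1,BEM2} possible.

\begin{thebibliography}{BEM11}

\bibitem[BBM]{BBM} P. Benito, M. Bremner and S. Madariaga, \emph{Symmetric matrices, orthogonal Lie algebras, and Lie-Yamaguti algebras}, arXiv:1312.5008.

\bibitem[BDE]{BDE} P. Benito, C. Draper and A. Elduque, \emph{Lie-Yamaguti algebras related to $\mathfrak g_2$}, J. Pure Appl. Algebra \textbf{202} (2005), 22--54.

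\bibitem[BEM09]{BEM1} P. Benito, A. Elduque and F. Mart\'in-Herce, \emph{Irreducible Lie-Yamaguti algebras}, J. Pure Appl. Algebra \textbf{213} (2009), 795--808; arXiv:0810.0440.

\bibitem[BEM11]{BEM2} P. Benito, A. Elduque and F. Mart\'in-Herce, \emph{Irreducible Lie-Yamaguti algebras of generic type}, J. Pure Appl. Algebra \textbf{215} (2011), 108--130; arXiv:0907.3622.

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space}, Funct. Anal. Appl. \textbf{3} (1969), 325--326.

\bibitem[Jac]{Jac} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[Kik]{Kik} M. Kikkawa, \emph{Remarks on solvability of Lie triple algebras}, Mem. Fac. Sci. Shimane Univ. \textbf{13} (1979), 17--22.

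\bibitem[KW]{KW} M. K. Kinyon and A. Weinstein, \emph{Leibniz algebras, Courant algebroids, and multiplications on reductive homogeneous spaces}, Amer. J. Math. \textbf{123} (2001), 525--550.

\bibitem[KM]{KM} B. Kostant and P. W. Michor, \emph{The generalized Cayley map from an algebraic group to its Lie algebra}, in: The orbit method in geometry and physics, Progr. Math. 213, Birkh\"auser, 2003, 259--296.

\bibitem[Lis]{Lis} W. G. Lister, \emph{A structure theory of Lie triple systems}, Trans. Amer. Math. Soc. \textbf{72} (1952), 217--242.

\bibitem[Ner]{Ner} Yu. A. Neretin, \emph{An estimate of the number of parameters defining an $n$-dimensional algebra}, Math. USSR-Izv. \textbf{30} (1988), 283--294.

\bibitem[Nom]{Nom} K. Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. \textbf{76} (1954), 33--65.

\bibitem[Sag]{Sag} A. A. Sagle, \emph{A note on simple anti-commutative algebras obtained from reductive homogeneous spaces}, Nagoya Math. J. \textbf{31} (1968), 105--124.

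\bibitem[SW]{SW} A. A. Sagle and D. J. Winter, \emph{On homogeneous spaces and reductive subalgebras of simple Lie algebras}, Trans. Amer. Math. Soc. \textbf{128} (1967), 142--147.

\bibitem[Sto]{Sto} R. Storm, \emph{A new construction of naturally reductive spaces}, Transform. Groups \textbf{23} (2018), 527--553.

\bibitem[TaN]{Tak} N. Takahashi, \emph{Representations of Lie-Yamaguti algebras with semisimple enveloping Lie algebras}, arXiv:2407.16932.

\bibitem[TaT]{TakT} T. Takahashi, \emph{Sasakian $\phi$-symmetric spaces}, T\^ohoku Math. J. \textbf{29} (1977), 91--113.

\bibitem[TV]{TV} F. Tricerri and L. Vanhecke, \emph{Homogeneous structures on Riemannian manifolds}, London Math. Soc. Lecture Note Ser. 83, Cambridge Univ. Press, 1983.

\bibitem[Wol]{Wolf} J. A. Wolf, \emph{The geometry and structure of isotropy irreducible homogeneous spaces}, Acta Math. \textbf{120} (1968), 59--148; correction, \textbf{152} (1984), 141--142.

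\bibitem[Yam]{Yam} K. Yamaguti, \emph{On the Lie triple system and its generalization}, J. Sci. Hiroshima Univ. Ser. A \textbf{21} (1958), 155--160.

\end{thebibliography}

\end{document}
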